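\documentclass[11pt, reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathfrak s}
\newcommand{\tspin}{\mathfrak t}
\newcommand{\xican}{\xi_{\mathrm{can}}}
\newcommand{\HM}{\widehat{HM}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\tb}{tb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{conj}[teo]{Conjecture}
\newtheorem{remark}[teo]{Remark}

\begin{document}
\title[Non-canonical contact structures and rational homology balls]{Non-canonical contact structures on Brieskorn spheres do not bound symplectic rational homology balls}
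\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a negative-definite Seifert fibred space only the Milnor fillable contact structure and its conjugate can have a rational homology ball symplectic filling. It follows that a canonically oriented Brieskorn sphere other than $\Sigma(3,4,5)$, $\Sigma(2,5,7)$ and $\Sigma(2,3,6k+1)$ has no such filling, whatever the contact structure. Alfieri, Cavallo and Matkovi\v c had shown this for the Milnor fillable structure. In particular, none of these oriented manifolds bounds a pseudo-convex domain in $\C^2$, as conjectured by Gompf.
\end{abstract}

\maketitle

\section{Introduction}

A compact $4$-manifold $W$ is a \emph{rational homology ball} if $H_*(W;\Q)\simeq H_*(D^4;\Q)$. Symplectic fillings of this kind are the pieces used in rational blow-downs. They also occur in complex analysis: a strictly pseudo-convex domain in $\C^2$ bounded by a homology sphere is both a Stein filling and a homology ball. For a rational homology ball, a weak filling can be deformed into a strong one \cite{El}, and a strong one is exact, so we do not distinguish these notions.

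We are mainly interested in the \emph{Brieskorn spheres} $\Sigma(a_1,\dots,a_n)$, where $n\geq3$ and the $a_i\geq2$ are pairwise coprime. Each of them is the link of a complex surface singularity, which gives it a \emph{canonical orientation} and a \emph{Milnor fillable} contact structure $\xican$. The motivating problem is the following \cite[Conjecture 3.3]{Go}.

\begin{conj}[Gompf]\label{conj}
A Brieskorn sphere does not bound a pseudo-convex domain in $\C^2$, with either orientation.
\end{conj}

Mark and Tosun \cite{MT} excluded rationally convex domains for the canonical orientation. Etnyre, Ozbagci and Tosun \cite[Theorem 1.16]{EOT} excluded rational homology ball symplectic fillings of $\Sigma(p,q,pqk+1)$ for $(p,q)\neq(2,3)$. The closest earlier result to ours is \cite[Theorems 1.4 and 1.5]{ACM}.

\begin{teo}[Alfieri--Cavallo--Matkovi\v c]\label{teo:ACM}
Let $Y=\Sigma(a_1,\dots,a_n)$ have the canonical orientation. If $\xican$ or its conjugate has a rational homology ball symplectic filling, then $Y$ is $\Sigma(3,4,5)$, $\Sigma(2,5,7)$ or $\Sigma(2,3,6k+1)$ with $k\geq1$. A contact structure on $-Y$ has no such filling if $n=3$, or if it has no half convex Giroux torsion.
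\end{teo}

On $Y$ this statement concerns two contact structures, while a typical Brieskorn sphere carries many fillable ones. We remove the hypothesis on the contact structure.

\begin{teo}\label{teo:Brieskorn}
Let $Y=\Sigma(a_1,\dots,a_n)$ have the canonical orientation, and let $\xi$ be any contact structure on $Y$. If $(Y,\xi)$ has a rational homology ball symplectic filling, then $Y$ is $\Sigma(3,4,5)$, $\Sigma(2,5,7)$ or $\Sigma(2,3,6k+1)$ with $k\geq1$, and $\xi$ is isotopic to $\xican$ or to its conjugate.
\end{teo}

\begin{cor}\label{cor:Gompf}
A canonically oriented Brieskorn sphere different from $\Sigma(3,4,5)$, $\Sigma(2,5,7)$ and $\Sigma(2,3,12k+1)$ with $k\geq1$ does not bound a pseudo-convex domain in $\C^2$. When $n=3$, Conjecture \ref{conj} holds for both orientations outside this list.
\end{cor}

We do not decide which of the exceptional manifolds actually have such fillings. They carry no fillable structure other than $\xican$ and its conjugate, and our method gives no information on these two. See \cite{Ca} for obstructions on particular Mazur manifolds that they bound.

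Theorem \ref{teo:Brieskorn} comes from a statement about all Seifert fibred spaces $M(e_0;r_1,\dots,r_n)$ over $S^2$, with $r_i\in(0,1)$, which are \emph{negative-definite}, that is, $e(M):=e_0+r_1+\dots+r_n<0$. These are again singularity links.

\begin{teo}\label{teo:main}
Let $M=M(e_0;r_1,\dots,r_n)$ be negative-definite, with $n\geq3$. If $(M,\xi)$ has a rational homology ball symplectic filling, then $\xi$ is isotopic to $\xican$ or to its conjugate.
\end{teo}

For $n=3$, this was proved in \cite[Theorems 1.3 and 1.6]{EOT} when $e_0\leq-3$, and when $e_0=-2$ for the manifolds listed by Bhupal and Stipsicz \cite{BS}. For the other $L$-spaces with $e_0=-2$, the same paper reduces the problem to the structures that it calls \emph{mostly consistent}. The case that matters for Brieskorn spheres is $e_0=-1$. The obstructions in \cite{ACM,BO} rest on the vanishing of the $d_3$-invariant, and the next example shows that this is not enough here.

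\begin{remark}
The sphere $\Sigma(2,9,11)=M(-1;\frac12,\frac29,\frac3{11})$ bounds a contractible $4$-manifold \cite{CH}. Its graph blows down to a chain of four unknots with framings $-2,-3,-2,-3$, in which the middle two link twice. The corresponding lattice is the diagonal one, with the vertices given by
\[
e_2-e_1,\qquad e_1+e_3-e_4,\qquad e_4-e_3,\qquad e_3-e_1-e_2 .
\]
Hence the Legendrian realisation with rotation numbers $(0,1,0,-1)$ has $c_1^2=-4$, and gives a non-canonical structure with the same $d_3$-invariant as the standard $S^3$.
\end{remark}

We use the following classification \cite[Theorem 1.1]{CM}. The \emph{standard graph} of $M$ is its negative-definite star-shaped plumbing graph, and its \emph{complete blow-down} is the Kirby diagram obtained by blowing down $(-1)$-framed unknots as long as possible.

\begin{teo}[Cavallo--Matkovi\v c]\label{teo:CM}
Every symplectically fillable structure on a negative-definite $M$ is Legendrian surgery on a Legendrian realisation of the complete blow-down of the standard graph. These structures are distinguished by their Heegaard Floer invariants $c^+$.
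\end{teo}

For a Stein structure on the blown down plumbing, $c^+$ is determined by the first Chern class \cite{Pl,OSz-plumbed}. So the rotation numbers determine the contact structure. It is $\xican$ or its conjugate when all the stabilisations have the same sign, see \cite[Section 2]{ACM}.

The proof of Theorem \ref{teo:main} goes as follows. As in \cite{CL,EOT}, mixed tori reduce the problem to the case in which each singular fibre carries a single sign. We attach symplectic handles, in the sense of Gay \cite{Gay}, along these fibres until the boundary forgets the signs and becomes self-conjugate. Self-conjugacy was used by Ghiggini \cite{Gh} to constrain Stein fillings; here, through Taubes' theorem, it produces a closed holomorphic curve representing the canonical class of the enlarged filling. If we started from a rational homology ball, this curve must join a positive fibre to a negative one. We then close up the filling smoothly, and find two $\Spin^c$-structures with different Seiberg--Witten invariants. Finally, a variant of Laufer's algorithm \cite{La}, run along the curve with the adjunction relations of \cite{FS,OSz-Thom}, shows that both invariants vanish.

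\section{Fillable structures and Legendrian fibres}

We identify the boundary of a fibred neighbourhood of the $i$-th singular fibre with $\R^2/\Z^2$ in such a way that the regular fibre is $(-1,0)$ and the meridian has slope $r_i$. The slope $p/q$ is represented by the primitive vector $(p,q)$ with $q>0$, and $\pm\infty$ by $(\pm1,0)$. Replacing the meridians by finite slopes $\rho_i$ gives $M(\rho):=M(e_0;\rho_1,\dots,\rho_n)$, which is a rational homology sphere exactly when $e_0+\sum\rho_i\neq0$.

A \emph{Farey path} is an increasing sequence of slopes in which consecutive terms are Farey neighbours. If $v_j$ are the corresponding vectors, the \emph{weight} $b_j$ of an interior vertex is defined by $v_{j-1}+v_{j+1}=b_jv_j$. In a shortest path all the weights are at least $2$.

We recall two facts about negative contact surgery. Let $L$ be an oriented Legendrian knot with meridian $m$ and contact framing $\delta>m$. Let $m<r<\delta$, and let $r=s_0<\dots<s_l=\delta$ be the shortest Farey path.
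\begin{itemize}
\item Surgery of slope $r$ is realised by Legendrian surgery on a chain that starts with a stabilisation of $L$. The new solid torus consists of a standard one, with dividing slope $s_1$, and $l-1$ basic slices with slopes $s_j,s_{j+1}$. The slices correspond to the stabilisations in the chain, and carry their signs \cite{Ho}.
\item The transverse push-offs $T_\pm(L)$ have $T^2$-invariant neighbourhoods in which the characteristic slope increases from $m$ to any value less than $\delta$. If all the stabilisations in the chain have sign $\mp$, the surgery is the admissible transverse surgery on $T_\pm(L)$, that is, the contact cut along the torus of slope $r$. See \cite{BE} and \cite[Theorem 1.2]{Co}.
\end{itemize}

\begin{lemma}\label{lemma:mixed}
Suppose that $M$ is negative-definite, and that a neighbourhood of the $i$-th singular fibre of $(M,\xi)$ is a solid torus as above, with $r=r_i$ and possibly $m=-\infty$. If it has basic slices of both signs, then $(M,\xi)$ has no rational homology ball symplectic filling.
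\end{lemma}
\begin{proof}
Two adjacent slices have opposite signs, so the torus $T$ between them is a mixed torus, say of slope $s_j$. Let $W$ be an exact filling. By \cite[Theorem 1.1]{ChM}, the torus $T$ bounds a solid torus in $W$ whose meridian $\sigma$ is a Farey neighbour of $s_j$ outside $[s_{j-1},s_{j+1}]$.

Since $s_j$ lies strictly between the Farey neighbours $m$ and $\delta$, all its neighbours lie in $[m,\delta]$. Since the path is a shortest one, those in $[r_i,\delta]$ lie in $[s_{j-1},s_{j+1}]$. Therefore $\sigma\in[m,r_i)$.

Two parallel curves of slope $\sigma$ on $T$ bound disjoint disks in $W$. If $W$ is a rational homology ball, their linking number in $M$ is zero. This happens only if $\sigma$ is rationally null-homologous on one side of $T$, that is, $\sigma=r_i$ or $\sigma=r_i-e(M)>r_i$. Both are excluded.
\end{proof}

Assume now that $e_0\in\{-1,-2\}$. For coprime $d_1,d_2\geq1$, consider the circle action $\lambda\cdot(z,w)=(\lambda^{d_1}z,\lambda^{d_2}w)$ on $S^3\subset\C^2$ and the form
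\[
\alpha_0=\operatorname{Re}\,(d_1z\,dw-d_2w\,dz).
\]
Up to a constant, $\alpha_0$ is a Liouville form for $\operatorname{Re}(dz\wedge dw)$, so it defines the standard contact structure. All the orbits are Legendrian, and $\lambda=e^{i\pi/(d_1+d_2)}$ sends $\alpha_0$ to $-\alpha_0$. A regular orbit is a torus knot with $\tb=d_1d_2-d_1-d_2$, and the two axes are unknots with $\tb=-1$. Thus every orbit $L$ satisfies $\tb(L)=2g(L)-1$.

If $e_0=-1$, the blown down part of the standard graph describes one of these Seifert fibrations of $S^3$, and each leg is attached along a fibre $L_i$, see \cite[Section 1]{CM}. In this case we set $M_0=S^3$ and $B=D^4$. If $e_0=-2$, we take $d_1=d_2=1$ and $M_0=S^3/\pm1$. This is the boundary of $B=D^*S^2$, the neighbourhood of the central sphere, and the legs are attached along cotangent circles $L_i$.

In both cases we orient the $L_i$ as fibres, and write $m_i$ for the meridian and $\delta_i$ for the contact framing of $L_i$. Then $m_i\leq r_i<\delta_i$, with $m_i=r_i$ when the whole leg is blown down. Given signs $\epsilon=(\epsilon_1,\dots,\epsilon_n)$ and slopes $\rho_i\in[m_i,\delta_i)$, we denote by $\xi_\epsilon(\rho)$ the structure on $M(\rho)$ obtained by transverse surgery on the knots $T_{\epsilon_i}(L_i)$.

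For $j\geq0$ let $m_i^{(j)}$ be the slope whose vector is that of $m_i$ plus $j$ times that of $\delta_i$. These are the Farey neighbours of $\delta_i$ in $[m_i,\delta_i)$, and $m_i^{(j)}$ is the slope of contact $(-1/j)$-surgery. We say that the $i$-th leg is \emph{stabilised} if $r_i$ is not one of them.

\begin{lemma}\label{lemma:selfconjugate}
Let $r'_i=m_i^{(k)}$ for every $i$. Then $\xi':=\xi_\epsilon(r')$ does not depend on $\epsilon$, and is isotopic to its conjugate.
\end{lemma}
\begin{proof}
Contact $(-1/k)$-surgery replaces a circle-invariant standard neighbourhood of $L_i$ with a solid torus that has longitudinal dividing curves. Such a solid torus has a unique tight structure rel boundary \cite{Ho}, which gives the first claim.

The circle action extends over $M(r')$, so $\lambda=e^{i\pi/(d_1+d_2)}$ acts by a diffeomorphism isotopic to the identity. It takes $\xi'$ to its conjugate outside the new solid tori. By the same uniqueness, it does so inside them after an isotopy.
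\end{proof}

\begin{prop}\label{prop:reduction}
Suppose that $M$ is negative-definite, that $(M,\xi)$ has a rational homology ball symplectic filling, and that $\xi$ is neither $\xican$ nor its conjugate. Then $e_0\in\{-1,-2\}$ and $\xi=\xi_\epsilon(r)$ for a choice of signs such that two stabilised legs have opposite signs.
\end{prop}
\begin{proof}
By Theorem \ref{teo:CM}, $\xi$ comes from a Legendrian realisation with stabilisations of both signs. We may use any realisation with the same rotation numbers.

If $e_0\leq-3$, the central unknot is stabilised. So the chain formed by the centre and a suitable leg contains both signs. We place this chain in a standard neighbourhood of an unknot with $\tb=-1$, and the other legs outside it. Lemma \ref{lemma:mixed}, with $m=-\infty$ and $\delta=-e_0-1$, gives a contradiction.

If $e_0\in\{-1,-2\}$, we realise each leg by a chain inside a standard neighbourhood of $L_i$. All the allowed rotation numbers are obtained in this way, because $L_i$ has maximal Thurston--Bennequin number. By Lemma \ref{lemma:mixed} the stabilisations in each leg have a single sign. Hence $\xi=\xi_\epsilon(r)$, and both signs occur on stabilised legs.
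\end{proof}

\section{Rational homology ball symplectic fillings}

In this section and the next, $(M,\xi_\epsilon(r))$ is as in Proposition \ref{prop:reduction}, and $W$ is a rational homology ball strong filling of it. We will reach a contradiction. We use Poincar\'e duality without comment. When a $4$-manifold is cut along a rational homology sphere, its second rational homology splits orthogonally, and $\Spin^c$-structures that agree on the cut glue uniquely.

\subsection*{A smooth cap}
The shortest Farey path from $r_i$ to $\delta_i$ has penultimate vertex $m_i^{(j_i)}$ for some $j_i\geq0$. Fix $k\geq\max_i j_i+2$, and put $r'_i=m_i^{(k)}$. The Euler number of $M':=M(r')$ increases strictly with $k$, so we can assume that $M'$ is a rational homology sphere. Let
\[
r_i=s_0<s_1<\dots<s_N=r'_i
\]
be the path that follows the shortest one up to $m_i^{(j_i)}$, and continues with $m_i^{(j_i+1)},\dots,m_i^{(k)}$; here $N$ and the $s_j$ depend on $i$. All its weights are at least $2$. If the leg is stabilised, then $m_i^{(j_i)}$ is an interior vertex and has weight at least $3$, because $\delta_i$ has been replaced by a mediant.

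We extend this to a path $\gamma_i$ from $-\infty$ to $+\infty$. On the left we use the shortest path from $-\infty$ to $r_i$, whose second vertex is $0$. On the right we go to $\delta_i$ and then continue arbitrarily. Note that $r'_i$ has weight $1$ in $\gamma_i$.

Take a Hirzebruch surface with disjoint sections $\Sigma_0$ and $\Sigma_\infty$, where $\Sigma_0^2=e_0$. Label the sections by $-\infty$ and $+\infty$ respectively, and $n$ fibres by $0$. Blow up intersection points repeatedly, labelling each new curve by the mediant. We obtain a rational surface $R$ whose $i$-th special fibre is a chain of curves labelled by the finite slopes of $\gamma_i$, each with self-intersection equal to minus its weight. As in \cite{OW}, it decomposes as
\[
R=P\cup_M H\cup_{M'}Q .
\]
Here $P$, the plumbing on the standard graph, is a neighbourhood of $\Sigma_0$ and the curves of slope less than $r_i$. The piece $Q$ is a neighbourhood of $\Sigma_\infty$ and the curves of slope at least $\delta_i$. The cobordism $H$ consists of $2$-handles that change the $i$-th meridian successively from $s_0$ to $s_N$. The cap $C:=H\cup Q$ is the star-shaped plumbing of $\Sigma_\infty$ and the curves of slope greater than $r_i$. Since $P$ is negative-definite, $b^+(C)=1$. We denote by $S_i\subset C$ the $(-1)$-curve of slope $r'_i$; it meets $H$ in the cocore of the last handle.

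\begin{lemma}\label{lemma:Z}
The manifold $P\cup H$ is a blow-up of a simply connected Stein filling $Z$ of $(M',\xi')$ with $c_1(Z)=0$. Moreover, $R':=Z\cup Q$ is a rational surface whose canonical class $\kappa$ lies in $H_2(Q;\Q)$, and $\kappa\cdot S_i=-1$.
\end{lemma}
\begin{proof}
Edges of the Farey graph do not cross, so $\gamma_i$ passes through $m_i^{(0)},\dots,m_i^{(k)}$. We can contract all the curves that lie between two consecutive ones of these slopes. If $e_0=-1$ we also contract $\Sigma_0$ and the curves of slope less than $m_i$, which form the blown down part of the standard graph. None of this affects $S_i$. What remains of $P\cup H$ is $B$ with the handles of contact $(-1/k)$-surgery on every $L_i$. This is a Stein filling $Z$ of $\xi'$.

The group $H_2(Z)$ is generated by smooth rational $(-2)$-curves and, if $e_0=-1$, by the images of the curves of slope $m_i$. Such an image is rational and meets $B$ in the cone on $L_i$. It therefore has arithmetic genus $g(L_i)$, and its self-intersection is $\tb(L_i)-1=2g(L_i)-2$. So $\kappa$ vanishes on $H_2(Z)$ by the adjunction formula, and the Chern class of the Stein structure vanishes by the adjunction inequality. Finally, $S_i$ is still a $(-1)$-curve in $R'$.
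\end{proof}

We set
\[
X_0=W\cup H,\qquad X=W\cup C=X_0\cup Q .
\]
The closed manifold $X$ has $b_1=0$ and $b^+=1$, and $H_2(X;\Q)=H_2(C;\Q)$. We do not claim that it is symplectic. We orient the spheres of slopes $s_1,\dots,s_{N-1}$ in the $i$-th leg by $\epsilon_i$ times the complex orientation, and call them the \emph{leg spheres}. In the same way we put $T_i=\epsilon_iS_i$.

\subsection*{A holomorphic curve}
Let $X_\infty$ be $X_0$ with a cylindrical end attached. Let $D_i\subset X_\infty$ be the plane obtained by extending $T_i\cap H$ cylindrically.

\begin{lemma}\label{lemma:handles}
The symplectic form of $W$ extends to a form $\omega$ on $X_\infty$ which, far out on the end, equals $d(t\alpha')$ for a contact form $\alpha'$ of $\xi'$. There is a compatible almost complex structure $J$, invariant there under rescaling of $t$, for which the leg spheres and the planes $D_i$ are holomorphic.
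\end{lemma}
\begin{proof}
The $i$-th singular fibre of $M$ has a $T^2$-invariant neighbourhood $U_i$ in which the characteristic slope $\sigma$ runs from $r_i$ to a value greater than $r'_i$. Choose a contact form $\alpha$ that is invariant on every $U_i$, and complete $W$ by $([1,\infty)\times M,d(t\alpha))$. Over $U_i$ the moment map is $t\,a(\sigma)$, for a curve $a$ in $(\R^2)^*$. Let $\ell_j$ be $\epsilon_i$ times evaluation on the vector of $s_j$. Then $\ell_j(a(\sigma))$ has the sign of $\sigma-s_j$.

Perform symplectic cuts along $\ell_j\geq-w_j$ for $j=1,\dots,N$. Choose the constants $w_j>0$ successively, so large that the region $t\leq1$ is untouched and that every edge has positive length. The cuts change nothing where $\sigma\geq r'_i$, and the result is smooth because consecutive $s_j$ are Farey neighbours. It is diffeomorphic to $X_\infty$. The new edges give the leg spheres and $D_i$. They are symplectic and meet orthogonally, and their normal bundles are rotated positively by $\epsilon_i$ times the vectors of the $s_j$. So they have the stated orientations.

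The form $\alpha$ descends to a contact form $\alpha'$ on the contact cut $(M',\xi')$. Pick $b\in(\R^2)^*$ with $\ell_N(b)=-w_N$, and a cut-off function $\varphi(\sigma)$ that equals $1$ near $r'_i$ and $0$ near $\partial U_i$. For large $t$, the map $(t,\sigma)\mapsto t\,a(\sigma)+\varphi(\sigma)b$ parametrises the end of the moment image. In these coordinates the symplectic form is $d(t\alpha')+\eta$, with $\eta$ a closed $2$-form on $M'$, and $D_i$ is a cylinder over a Reeb orbit of $\alpha'$.

As $M'$ is a rational homology sphere, $\eta=d\beta$. We replace the form with $d(t\alpha'+\psi(t)\beta)$, where $\psi$ decreases slowly from $1$ to $0$ at large $t$. The new form is symplectic and remains positive on $D_i$, so $J$ can be chosen as required.
\end{proof}

Let $K\in H_2(X_0;\Q)$ be the canonical class of $\omega$. By the adjunction formula $K\cdot u\geq0$ for every leg sphere $u$, and every stabilised leg contains one with $K\cdot u>0$.

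Fix a strong symplectic cap $\widehat Q$ of $(M',\alpha')$ with $b^+(\widehat Q)\geq2$, see \cite{EH}. We need the following theorems of Taubes \cite{T1,T2,T3} on a closed symplectic $4$-manifold with $b^+>1$. The canonical $\Spin^c$-structure $\s_\omega$ has Seiberg--Witten invariant $\pm1$. If $\s_\omega+e$ has non-zero invariant and $e\neq0$, then $e\cdot[\omega]>0$, and for every compatible almost complex structure $e$ is represented by a holomorphic curve.

\begin{lemma}\label{lemma:curve}
There are closed irreducible $J$-holomorphic curves $\Gamma\subset X_\infty$ and integers $n_\Gamma>0$ such that $K=\sum n_\Gamma[\Gamma]$.
\end{lemma}
\begin{proof}
Cut $X_\infty$ at $t=\tau$ and glue in $\widehat Q$, with its form multiplied by $\tau$. This gives a closed symplectic manifold $\widehat X$, with canonical class $K+K_{\widehat Q}$. Extend $J$ over $\widehat Q$ independently of $\tau$.

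The form $-\omega$ fills the conjugate of $\xi'$. By Lemma \ref{lemma:selfconjugate} it can be glued to the same cap by a map isotopic to the identity. So $\widehat X$ has a second symplectic form, with the same orientation and with canonical class $-K+K_{\widehat Q}$. Its canonical $\Spin^c$-structure is $\s_\omega+e$, where $e=K\neq0$ rationally. By Taubes' theorems, $K$ is represented by a $J$-holomorphic curve in $\widehat X$. Its area $[\omega]\cdot K$ does not depend on $\tau$.

After dividing the metric by $t$, the geometry near a point at a large level $t$ is bounded uniformly in $t$ and $\tau$. The same holds on the cap after dividing by $\tau$. By monotonicity there is $c>0$ such that, for $t_0$ large and $\tau>t_0$, a closed holomorphic curve that meets $\{t\geq t_0\}\cup\widehat Q$ has area at least $ct_0$. If $ct_0>[\omega]\cdot K$, our curve lies in $\{t<t_0\}$.
\end{proof}

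Let $\mathcal C$ be the finite set consisting of the curves of Lemma \ref{lemma:curve}, the leg spheres and the spheres $T_i$, all regarded in $X$. A closed curve $\Gamma\subset X_\infty$ satisfies $\Gamma\cdot T_i=\Gamma\cdot D_i$. By positivity of intersections, distinct elements of $\mathcal C$ therefore have non-negative intersection number, and $K\cdot T_i\geq0$. After smoothing singularities \cite{McD}, each $\Gamma\in\mathcal C$ is represented by a connected embedded surface, whose genus we call $g(\Gamma)$. We have
\begin{equation}\label{eq:numbers}
\begin{aligned}
&K\cdot\Gamma+\Gamma^2=2g(\Gamma)-2, &&\kappa\cdot\Gamma=0 &&\text{if $\Gamma$ is none of the $T_i$},\\
&K\cdot T_i+T_i^2\geq-1, &&\kappa\cdot T_i=-\epsilon_i, && g(T_i)=0 .
\end{aligned}
\end{equation}
We make $\mathcal C$ into a graph by joining two distinct elements when their intersection number is positive. The leg spheres of the $i$-th leg lie in the same component as $T_i$.

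\begin{lemma}\label{lemma:connected}
Some connected component $\mathcal D$ of $\mathcal C$ contains spheres $T_a$ and $T_b$ with $\epsilon_a=+1$ and $\epsilon_b=-1$. The intersection matrix of $\mathcal D$ is not negative-definite.
\end{lemma}
\begin{proof}
Let $h=\Sigma_\infty+\sum_v h_v v$ be the class orthogonal to all the curves $v$ in the legs of $C$, taken with their complex orientations. Each leg is a connected proper part of a fibre of $R$, hence negative-definite, and so $h_v>0$. Since $b^+(C)=1$, we have $h^2>0$. Now $H_2(X;\Q)=H_2(C;\Q)$ is the orthogonal sum of $\Q h$ and the spans of the legs; this is where we use that $b_2(W)=0$. Therefore, if every leg is orthogonal to at least one of two classes $x$ and $y$, then
\begin{equation}\label{eq:h}
x\cdot y=\frac{(x\cdot h)(y\cdot h)}{h^2}.
\end{equation}

Suppose that no component contains spheres $T_i$ of both signs. Take a positive stabilised leg and a negative one. Let $x$ and $y$ be the parts of the sum $K=\sum n_\Gamma[\Gamma]$ supported in their respective components. Then $x\cdot y=0$, and \eqref{eq:h} applies.

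The class $x$ is orthogonal to the curves in $Q$. It pairs like $K$ with the leg spheres and the $T_i$ of its own component, and trivially with the others. These pairings are non-negative, at least one is positive, and the spheres involved have the complex orientation. Thus $x\cdot h>0$. In the same way $y\cdot h<0$, since there the orientations are reversed. This contradicts \eqref{eq:h} and proves the first claim.

For a formal sum $A$ of elements of $\mathcal D$, put $\chi(A)=K\cdot A+A^2$. Then $\chi(A+A')=\chi(A)+\chi(A')+2A\cdot A'$. By \eqref{eq:numbers}, $\chi\geq-2$ on every element of $\mathcal D$, and $\chi\geq-1$ on $T_a$ and $T_b$. So the sum $A_0$ of the vertices of a simple path from $T_a$ to $T_b$ satisfies $\chi(A_0)\geq0$.

If $\mathcal D$ were negative-definite, only finitely many integral sums $A\geq A_0$ would have $\chi(A)\geq0$. Take a maximal one. Then $A\cdot\Gamma\leq0$ for every $\Gamma\in\mathcal D$, since otherwise $\chi(A+\Gamma)\geq\chi(A)$. Lemma \ref{lemma:curve} gives $K\cdot A\leq0$, and hence $A^2\geq\chi(A)\geq0$. This is a contradiction.
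\end{proof}

\subsection*{Seiberg--Witten invariants}
For a $\Spin^c$-structure $\s$ on a closed $4$-manifold, let $d(\s)$ be the expected dimension of the moduli space. Let $\SW(\s)\in\F=\Z/2\Z$ be the invariant evaluated on $U^{d(\s)/2}$; it is zero if $d(\s)<0$. When $b^+=1$, we choose one component of the positive cone and call it \emph{forward}. Then $\SW$ denotes the invariant in the chamber where $2\pi c_1(\s)\cdot\omega_g+\int\eta\wedge\omega_g>0$, with $\omega_g$ the forward self-dual harmonic form and $\eta$ the perturbation.

\begin{lemma}\label{lemma:relation}
Let $\s$ be a $\Spin^c$-structure on $X$ with $d(\s)\geq0$.
\begin{enumerate}
\item If $\Gamma$ is a connected embedded surface with $c_1(\s)\cdot\Gamma+\Gamma^2\geq2g(\Gamma)$, then $d(\s+\Gamma)\geq d(\s)$ and $\SW(\s+\Gamma)=\SW(\s)$.
\item For a fixed generic metric $g$, we have $\SW(\s)=0$ whenever $c_1(\s)\cdot\omega_g$ is sufficiently large.
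\end{enumerate}
\end{lemma}
\begin{proof}
We have $d(\s+\Gamma)-d(\s)=c_1(\s)\cdot\Gamma+\Gamma^2$. If $\Gamma^2<0$, the equality in (1) is \cite[Theorem 1.3 and Remark 1.5]{OSz-Thom}, due to Fintushel and Stern \cite{FS} for spheres. The class $\xi(\Gamma)$ appearing there is $U^{g(\Gamma)}$, because $b_1(X)=0$.

If $\Gamma^2\geq0$, blow up points of $\Gamma$ until $\Gamma-\sum E_j$ has negative square, and replace $c_1(\s)$ with $c_1(\s)+\sum E_j$. The hypothesis is unchanged, and the blow-up formula \cite[Theorem 2.2]{OSz-Thom} gives the claim.

For (2), fix a small generic perturbation. Only finitely many $\s$ with $d(\s)\geq0$ have solutions, and this perturbation lies in our chamber when $c_1(\s)\cdot\omega_g$ is large.
\end{proof}

Let $\mathfrak k$ be the conjugate of the canonical $\Spin^c$-structure of $(X_0,\omega)$, so that $c_1(\mathfrak k)=K$. Let $\mathfrak k_\pm$ be the restrictions to $Q$ of the $\Spin^c$-structures on $R'$ with first Chern class $\pm\kappa$. By Lemma \ref{lemma:Z}, all three restrict on $M'$ to the self-conjugate $\Spin^c$-structure of $\xi'$. We obtain $\Spin^c$-structures $\s_\pm=\mathfrak k\cup\mathfrak k_\pm$ on $X$, with $c_1(\s_\pm)=K\pm\kappa$. The next statement is proved in Section \ref{section:gluing}.

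\begin{prop}\label{prop:gluing}
We have $d(\s_\pm)=0$ and $\SW(\s_+)+\SW(\s_-)=1$, for either choice of the forward cone.
\end{prop}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Suppose that the theorem fails. By Proposition \ref{prop:reduction} we are in the setting of this section. Let $\mathcal D$ be as in Lemma \ref{lemma:connected}. Its intersection matrix is irreducible, has non-negative entries off the diagonal, and is not negative-definite. By the Perron--Frobenius theorem there is a combination $F$ of the elements of $\mathcal D$, with strictly positive real coefficients, such that $F\cdot\Gamma\geq0$ for all $\Gamma\in\mathcal D$. In particular $F^2\geq0$.

No non-trivial combination of elements of $\mathcal D$ with non-negative coefficients vanishes in $H_2(X;\R)$. Indeed, pairing with the curve of slope $\delta_i$ detects the coefficient of $T_i$, and the other elements lie in $X_0$ and have positive $\omega$-area. Thus $F\neq0$, and we choose the forward cone so that its closure contains $F$.

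Let $(\s,T)$ be either $(\s_+,T_b)$ or $(\s_-,T_a)$. By \eqref{eq:numbers},
\begin{equation}\label{eq:start}
c_1(\s)\cdot T+T^2\geq0,\qquad c_1(\s)\cdot\Gamma+\Gamma^2\geq2g(\Gamma)-2\quad\text{for all }\Gamma\in\mathcal D .
\end{equation}
Starting from $A_0=0$, define $A_{j+1}=A_j+\Gamma$, where $\Gamma\in\mathcal D$ is any element such that
\[
A_j\cdot\Gamma\geq1,\qquad\text{or}\qquad\Gamma=T\ \text{ and }\ A_j\cdot T\geq0 .
\]
Such an element always exists. Otherwise $A_j$ would pair non-positively with all of $\mathcal D$ and negatively with $T$, giving $A_j\cdot F<0$, whereas $\Gamma\cdot F\geq0$ for every $\Gamma\in\mathcal D$. By \eqref{eq:start}, Lemma \ref{lemma:relation}(1) applies at every step. Hence for all $j$
\[
\SW(\s+A_j)=\SW(\s)\qquad\text{and}\qquad d(\s+A_j)=c_1(\s)\cdot A_j+A_j^2\geq0 .
\]

By the second paragraph, $\|A_j\|\to\infty$ in $H_2(X;\R)$. Every limit point $x$ of $A_j/\|A_j\|$ is a non-zero combination of elements of $\mathcal D$ with non-negative coefficients. It satisfies $x^2\geq0$ and $x\cdot F\geq0$, and it is not a negative multiple of $F$. Since $b^+(X)=1$, it follows that $x$ lies in the closure of the forward cone, so $x\cdot\omega_g>0$. Therefore $c_1(\s+A_j)\cdot\omega_g\to+\infty$, and Lemma \ref{lemma:relation}(2) gives $\SW(\s)=0$.

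We have shown that $\SW(\s_+)=\SW(\s_-)=0$ for the same forward cone. This contradicts Proposition \ref{prop:gluing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:Brieskorn} and Corollary \ref{cor:Gompf}]
A canonically oriented Brieskorn sphere is negative-definite. By Theorem \ref{teo:main}, $\xi$ is $\xican$ or its conjugate, and then Theorem \ref{teo:ACM} gives the list.

A pseudo-convex domain in $\C^2$ bounded by a Brieskorn sphere is a Stein filling and an integral homology ball. For odd $k$ the Rokhlin invariant of $\Sigma(2,3,6k+1)$ is non-zero, which removes these manifolds from the list. The statement for the opposite orientation is the last part of Theorem \ref{teo:ACM}.
\end{proof}

\section{Proof of Proposition \ref{prop:gluing}}\label{section:gluing}

We compare the smooth cap $C=H\cup Q$ with $\widehat C:=H\cup\widehat Q$. The comparison is first made with $P$ in place of $W$, and then transferred to $W$ by monopole Floer homology \cite{KM}, with coefficients in $\F$. A compact $4$-manifold $V$ with boundary $M$ and a $\Spin^c$-structure $\s$ have a relative invariant $[V,\s]\in\HM(M,\s|_M)$. We need two known properties of these classes.

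\begin{teo}[Ozsv\'ath--Szab\'o]\label{teo:span}
The classes $U^a[P,\s]$, for $a\geq0$ and $\s\in\Spin^c(P)$, span $\HM(M)$ in every degree.
\end{teo}

This is the dual form of \cite[Theorem 1.2]{OSz-plumbed}, which applies because the standard graph has at most one bad vertex. For monopole Floer homology see \cite[Theorem 1.4 and the proof of Lemma 2.5]{Dai}; the exact triangle used in the proof is that of \cite{KMOS}.

\begin{lemma}\label{lemma:functional}
Let $N$ be $C$, with a choice of forward cone, or $\widehat C$, and let $\tspin\in\Spin^c(N)$. There is a linear map $\Lambda_{\tspin}:\HM(M,\tspin|_M)\to\F$ with the following property. If $\partial V=M$, $b_1(V)=b^+(V)=0$ and $\s\in\Spin^c(V)$ agrees with $\tspin$ on $M$, then $\Lambda_{\tspin}(U^a[V,\s])$ equals $\SW(V\cup N,\s\cup\tspin)$ when $d(\s\cup\tspin)=2a$, and is zero otherwise.
\end{lemma}
\begin{proof}
This is the composition law for the map $\overrightarrow{HM}(N)$ of \cite[Sections 27.3 and 27.4]{KM}. That map is defined from a metric and a perturbation on $N$ with no reducible solutions, which exist as soon as $b^+(N)\geq1$. The stronger hypothesis $b^+(N)\geq2$ serves to make it independent of these choices.

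For $N=C$ we fix them once and for all, taking a compactly supported perturbation that has large positive pairing with the forward $L^2$ self-dual harmonic form. When the neck along $M$ is stretched, the period point of $V\cup C$ converges to the class of this form, since $b^+(V)=0$. So the composition law computes the invariant in our chamber.
\end{proof}

Let $\mathfrak k_{\widehat Q}$ be the conjugate of the canonical $\Spin^c$-structure of $\widehat Q$. Define
\[
\tspin_\pm=\mathfrak k|_H\cup\mathfrak k_\pm\in\Spin^c(C),\qquad \widehat{\tspin}=\mathfrak k|_H\cup\mathfrak k_{\widehat Q}\in\Spin^c(\widehat C).
\]

\begin{lemma}\label{lemma:model}
If $\s\in\Spin^c(P)$ agrees with $\mathfrak k$ on $M$, then $\s\cup\tspin_+$, $\s\cup\tspin_-$ and $\s\cup\widehat{\tspin}$ have the same expected dimension, and
\[
\SW(P\cup C,\s\cup\tspin_+)+\SW(P\cup C,\s\cup\tspin_-)=\SW(P\cup\widehat C,\s\cup\widehat{\tspin}).
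\]
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:Z}, $P\cup H$ is a blow-up of $Z$, with exceptional classes $E_j$. On $M'$ the structure $\s\cup\mathfrak k|_H$ agrees with the one on $Z$ that has $c_1=0$. So its first Chern class is $2z+\sum(2c_j+1)E_j$, with $z\in H_2(Z;\Z)$ and $c_j\in\Z$. All three expected dimensions equal $z^2-\sum c_j(c_j+1)$. If this number is negative there is nothing to prove. Otherwise $z^2\geq0$, and by the blow-up formula we may replace $P\cup H$ with $Z$. We show that both sides are $1$ if $z=0$, and $0$ if $z\neq0$.

The manifold $Z\cup\widehat Q$ is symplectic with $b^+>1$. Its form is exact on $Z$, so it vanishes on $z$. Taubes' theorems, together with conjugation symmetry, give the claim for the right-hand side.

The left-hand side is $\SW(2z+\kappa)+\SW(2z-\kappa)$ on the rational surface $R'$, where we name $\Spin^c$-structures by their Chern classes. By the wall-crossing formula \cite{LL}, changing the chamber changes each term by $1$, so we may compute in either chamber. Wall-crossing and conjugation symmetry also give
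\begin{equation}\label{eq:wall}
\SW(c)+\SW(-c)=1\qquad\text{whenever }d(c)\geq0 .
\end{equation}
This settles the case $z=0$.

Let $z\neq0$. Choose a K\"ahler class $\Omega$ on $R'$ with $\kappa\cdot\Omega<0$, and use Taubes' chamber. There $\SW(2e-\kappa)\neq0$ implies $e=0$ or $e\cdot\Omega>0$, see \cite{T2,LL}. Consider $\SW(2z-\kappa)$ and $\SW(-2z-\kappa)$. They are not both $1$, since $z\cdot\Omega$ and $-z\cdot\Omega$ are not both positive. If they were both $0$, then \eqref{eq:wall} would give $\SW(\mp2z+\kappa)=1$. Hence $(\kappa\mp z)\cdot\Omega\geq0$ for both signs, against $\kappa\cdot\Omega<0$. So their sum is $1$, and \eqref{eq:wall} yields
\[
\SW(2z+\kappa)+\SW(2z-\kappa)=1+\SW(-2z-\kappa)+\SW(2z-\kappa)=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gluing}]
By Lemmas \ref{lemma:functional} and \ref{lemma:model}, the functional $\Lambda_{\tspin_+}+\Lambda_{\tspin_-}+\Lambda_{\widehat{\tspin}}$ vanishes on all the classes $U^a[P,\s]$. By Theorem \ref{teo:span} it vanishes in every degree.

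The differences between the three expected dimensions depend only on the caps, so they are zero for $W$ as they are for $P$. The manifold $W\cup\widehat C=X_0\cup\widehat Q$ is symplectic, and $\mathfrak k|_W\cup\widehat{\tspin}$ is the conjugate of its canonical $\Spin^c$-structure. It therefore has expected dimension $0$ and invariant $1$. Thus $d(\s_\pm)=0$, and evaluating the functional on $[W,\mathfrak k|_W]$ gives $\SW(\s_+)+\SW(\s_-)=1$.
\end{proof}

\end{document}
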